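# All Rules at Once: An Exhaustive Test of Market Efficiency after Earnings Announcements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A market is efficient if no trading rule beats the bid-ask spread. Empirical work examines a limited set of rules, built from the information the researcher happens to observe. We show that the profit of the best rule, with access to all of the traders' information, is identified from prices and quotes alone when the pricing error has zero quadratic variation. With $N$ announcements and a pricing error of roughness $\delta$, we derive the exact asymptotic minimax risk for estimating this profit. We also construct a rate-optimal test and a rate-optimal upper confidence bound. All three are governed by $\min(N,\delta^{-2})$, which shows that the smoothness condition cannot be dropped.

## 1 Introduction

A market is efficient in the sense of Jensen (1978) if no trading rule earns a profit after costs. The definition concerns all rules, whereas the evidence usually concerns a few. Christensen, Timmermann, and Veliyev (2026, henceforth CTV) face this difficulty in their study of earnings announcements. They find that prices jump after more than 90% of announcements, which they regard as necessary for efficiency. To assess sufficiency, they trade on the earnings surprise, and find that this rule does not significantly beat the spread from 2016 onward. They note that other rules might still do so, and that an exhaustive test is hard to obtain.

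There are two obstacles. The set of rules is too large to search. More seriously, traders can use the text of the release, the conference call, and much else that is missing from the researcher's data. No search over observed predictors can bound what they earn.

This paper constructs an exhaustive test. Let $X$ be the observed price, $P$ the traders' expectation of the closing price, and $e=X-P$ the pricing error. Suppose the market misjudges the announcement and corrects the mistake along a path with zero quadratic variation. Our starting point is the relation
$$
\mathbb E\Big[\prod_{t_j>t}(1+\mathrm iu\,\Delta_jX)\,\Big|\,\mathcal F_t\Big]\approx \exp(-\mathrm iue_t), \tag{1}
$$
where $\Delta_jX$ are high-frequency price changes and $\mathcal F_t$ is the traders' information. The product is observable. Averaging it over announcements reveals the distribution of the pricing error, and hence the profit of the best rule. We need neither the rule nor the information it uses, and we do not model volatility, leverage, or jumps.

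We then determine how accurately the maximal profit can be learned. Let $v$ bound the variance of the efficient price over the window, and let $\delta^2v$ bound the expected realized variance of the pricing error. With $N$ announcements, set $N_*=\min(N,\delta^{-2})$. The following accuracies are attained and cannot be improved, where $\beta\approx0.2802$ is Bernstein's constant.

| Task | Optimal accuracy |
|---|---|
| Estimate the maximal profit | $(\beta/2+o(1))\sqrt{v/\log N_*}$ |
| Detect a profit, no spread | order $\sqrt v\,N_*^{-1/4}$ |
| Detect a profit, half-spread $c>0$ | order $c\,(\log\log N_*/\log N_*)^2$ |
| Bound the profit when midquotes are efficient | order $\min(\sqrt v\,N_*^{-1/4},\,vN_*^{-1/2}/c)$ |

Roughness thus caps the effective sample size, and the problem has a uniformly consistent solution only if $\delta\to0$. A spread makes inefficiency much harder to detect but makes efficiency easier to certify. With a fixed spread and efficient midquotes, the bound on the profit of every rule shrinks at the parametric rate.

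Our analysis is related to several strands of work. White (2000) and Sullivan, Timmermann, and White (1999) test a prespecified collection of rules. Hong (1999) and Blanchet et al. (2024) test for predictability of general form from observed conditioning variables. Hasbrouck (1993) obtains a lower bound on the variance of the pricing error. Kadan and Manela (2026) measure the equilibrium gains of informed traders from the covariation of prices and order flow, assuming that informed trading is smooth.

The closest precedents concern second moments. Andersen et al. (2003) show that realized variance is unbiased for the conditional variance when the mean is predetermined. Ferson, Heuson, and Su (2005) infer variation in expected returns by comparing unconditional and conditional variances, and Laurent, Renò, and Shi (2024) detect drift with realized autocovariances. Profit net of a spread depends on the tails of the pricing error, so it requires the whole distribution.

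Some of our tools are classical. The product in (1) is the device of McLeish's (1974) martingale central limit theorem. Its coefficients are the polynomials of Segall and Kailath (1976); see also Fukasawa and Matsushita (2021). The use of best approximation and matched priors comes from Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011). The latter obtain the rate $1/\sqrt{\log N}$ for the average absolute value of Gaussian means, and Bernstein's constant when the means are bounded. Kania et al. (2025) study related Gaussian testing problems. In our setting the errors form an unknown martingale that may depend on the mispricing, and identification holds only up to $\delta$.

Section 2 proves that the maximal profit is identified. Section 3 develops the inference and treats microstructure noise. Section 4 concludes. The proofs are in the Appendix.

## 2 Market efficiency and pricing errors

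### 2.1 Trading after an announcement

The window $[0,1]$ starts after the initial price reaction and ends at the close. The filtration $(\mathcal F_t)$ satisfies the usual conditions and represents the traders' information. The observed price $X$ is adapted, and the closing price $X_1$ is square integrable. The efficient price and the pricing error are
$$
P_t=\mathbb E[X_1\mid\mathcal F_t],\qquad e_t=X_t-P_t,
$$
so $e_1=0$. Like CTV, we ignore risk premia over this short horizon.

There is a finite list of quotes. Quote $l$ has a fixed time $\tau_l$, a fixed side $s_l$ ($+1$ for an ask, $-1$ for a bid), an integrable price $\kappa_l$, and a size $q_l\ge0$. The price and size are observed and $\mathcal F_{\tau_l}$-measurable. A size of zero means that no quote is posted. We normalize $\sum_lq_l\le1$.

A trading rule accepts an $\mathcal F_{\tau_l}$-measurable fraction $h_l\in[0,1]$ of each quote and closes any remaining position at $X_1$. This includes rules with any number of round trips. We assume that the trades do not move prices or later quotes. The expected profit is
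$$
\mathbb E\sum_lh_lq_ls_l(X_1-\kappa_l)=\mathbb E\sum_lh_lq_ly_l,\qquad y_l=s_l(P_{\tau_l}-\kappa_l).
$$
Its maximum over all rules is $\mathbb E\pi$, where
$$
\pi=\sum_lq_ly_l^+ .
$$
Latency, position limits, and closing costs can only lower the profit. The sufficient condition in CTV's Hypothesis 3 therefore takes the following form.

**Hypothesis 1.** *No trading rule is profitable: $\pi=0$.*

### 2.2 Comparison to existing tests of market efficiency

Existing tests condition on observed variables, so they cannot confirm Hypothesis 1. Some restriction is needed for that purpose.

To see this, let $X$ be a standard Brownian motion. Fix $\delta\in(0,1]$, put $\gamma=-(1-\delta)/(2-\delta)$, and suppose traders learn $\int_0^1(1-s)^\gamma dX_s$ at time zero. Gaussian conditioning gives
$$
e_t=-\delta(1-t)^{-\gamma}\int_t^1(1-s)^\gamma dX_s,\qquad \mathbb Ee_0^2=2\delta-\delta^2,\qquad [e]_1=\delta^2 .
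$$
The stock is mispriced, yet its price has the same law as in an efficient market. The error remains hidden because it has quadratic variation of its own.

### 2.3 Identification

**Assumption (Z).** Along every sequence of deterministic partitions with vanishing mesh, $\sum_j(\Delta_je)^2\to0$ in probability.

This holds if $X$ is a martingale plus a continuous adapted process of finite variation whose terminal value is known to traders at time zero. The initial over- or undershooting can have any size. Its correction can have any speed, and the speed can depend on later news. Examples include the gradual jumps of Andersen et al. (2023) and the drift bursts of Christensen, Oomen, and Renò (2022), when their total size is set by the announcement. The assumption excludes new mispricing that arrives in the same way as news.

**Theorem 1.** *Suppose that (Z) holds and that $X_t$ and $X_1$ have moments of all orders. For every $k\ge1$, the limit in probability*
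$$
I_k(t)=\lim\ k!\sum_{j_1<\dots<j_k}\Delta_{j_1}X\cdots\Delta_{j_k}X
$$
*along partitions of $[t,1]$ exists, is integrable, and satisfies*
$$
\mathbb E[I_k(t)\mid\mathcal F_t]=(-e_t)^k. \tag{2}
$$
*If also $\mathbb Ee^{\gamma|e_t|}<\infty$ for some $\gamma>0$, the law of the data determines the conditional law of $e_t$ given the observed history. That conditional law is the same for every filtration satisfying (Z). If these conditions hold at each $\tau_l$, the maximal profit $\mathbb E\pi$ is identified.*

One consequence is that weak-form efficiency implies its stronger forms. If $X$ is a martingale in its own filtration with all moments finite, then $\mathbb EI_2(t)=0$. By (2), it is a martingale in every larger filtration satisfying (Z).

The theorem also applies to portfolios, and so to the spillovers studied by CTV.

## 3 An exhaustive test

### 3.1 The sample

We observe $N$ announcement days. The information at the end of one day is contained in that at the start of the next. The days need not be independent or identically distributed. Prices are recorded at $t_j=j/m$, and each $\tau_l$ is a grid date. We suppress the day index and write
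$$
\operatorname{Av}[\xi]=\frac1N\sum_{\text{days}}\sum_lq_l\xi_l,\qquad \Pi_N=\operatorname{Av}[y^+].
$$
Thus $\Pi_N$ is the average of $\pi$ over the sample. Fix $R\ge2$, and let $\langle P\rangle$ be the predictable quadratic variation of $P-P_0$.

**Assumption (V).** On each day, $\langle P\rangle_1\le v$ almost surely and $\mathbb E\sum_lq_ly_l^2\le Rv$.

**Assumption (S).** On each day, $\mathbb E\sum_{j=1}^m(\Delta_je)^2\le\delta^2v$.

Let $\mathcal M$ be the class of all such models. It allows volatility bursts and arbitrary square-integrable jumps in $P$. Put
$$
N_*=\min(N,\delta^{-2}),\qquad L=\log N_* .
$$
All limits are taken as $N_*\to\infty$. The procedures may use $v$, $R$, and $\delta$. The lower bounds assume $m\ge\delta^{-2}$, and they hold even if the entire price path is observed.

### 3.2 The product statistic

For each quote, define
$$
Z_l(u)=e^{\mathrm ius_l(X_{\tau_l}-\kappa_l)}\prod_{t_j>\tau_l}(1+\mathrm ius_l\Delta_jX).
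$$
Let $[z]_H$ be the projection of $z\in\mathbb C$ onto the disc $\{|z|\le H\}$. With $H=\sqrt{N_*}\,e^{u^2v/2}$, we estimate $\Phi_N(u)=\operatorname{Av}[e^{\mathrm iuy}]$ by $\hat\Phi_N(u)=\operatorname{Av}\big[[Z(u)]_H\big]$.

**Theorem 2.** *If $N_*\ge3$ and $u^2v\le L$, then in every model in $\mathcal M$,*
$$
\mathbb E|\hat\Phi_N(u)-\Phi_N(u)|\le24L^2\,e^{u^2v/2}N_*^{-1/2}.
$$

Up to the logarithm, this is the accuracy available if the errors were independent Gaussian variables with known variance $v$.

### 3.3 Estimating the maximal profit

Define
$$
\beta=\inf_g\ \sup_{x\in\mathbb R}\big||x|-g(x)\big|, \tag{3}
$$
where $g$ ranges over real entire functions of exponential type at most one. By a theorem of Bernstein, this equals his constant $0.28016\ldots$; see Lubinsky (2007) and Varga and Carpenter (1985).

Since $y^+=(y+|y|)/2$, we approximate $|y|$ by a band-limited function $G(y)=\int e^{\mathrm iuy}w(u)\,du$, given in (7) below, and set
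$$
\hat\Pi_N=\tfrac12\operatorname{Av}[s(X_1-\kappa)]+\tfrac12\operatorname{Re}\int\hat\Phi_N(u)w(u)\,du .
$$

**Theorem 3.** *With the infimum taken over all estimators,*
$$
\inf_{\hat\Pi}\ \sup_{\mathcal M}\ \mathbb E|\hat\Pi-\Pi_N|=\Big(\frac\beta2+o(1)\Big)\sqrt{\frac v{\log N_*}},
$$
*and $\hat\Pi_N$ attains this risk.*

For any fixed $\delta>0$, the risk therefore stays bounded away from zero as $N,m\to\infty$. The proof constructs two markets with identical laws for the data but different profits.

### 3.4 Testing and certifying efficiency

Let $\mathcal M_c\subset\mathcal M$ consist of the models in which quotes come in simultaneous bid-ask pairs of equal size, with $\kappa_l=Y_l+s_lc$. Here $Y_l$ is the midquote and $c\in[0,\sqrt v/3]$ is the half-spread. With $x_l=y_l+c=s_l(P_{\tau_l}-Y_l)$, we have
$$
\Pi_N=\tfrac12\operatorname{Av}[(|x|-c)^+].
$$
Fix $\alpha\in(0,1)$. Let $\rho_*$ be the infimum of those $\rho>0$ for which some test of Hypothesis 1 satisfies
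$$
\sup_{\mathcal M_c}\mathbb P(\text{reject},\ \Pi_N=0)+\sup_{\mathcal M_c}\mathbb P(\text{accept},\ \Pi_N\ge\rho)\le\alpha .
$$

**Theorem 4.** *For fixed $c$,*
$$
\rho_*\asymp
\begin{cases}
\sqrt v\,N_*^{-1/4},&c=0,\\[2pt]
c\,\big(\log\log N_*/\log N_*\big)^2,&c>0.
\end{cases}
$$

To establish efficiency, rather than merely fail to reject it, we need an upper confidence bound. Put $C_R=2\sqrt R+8$ and
$$
\hat M=\operatorname{Av}\Big[(X_1-Y)^2-\sum_{t_j>\tau}(\Delta_jX)^2\Big],\qquad
U=\Big(\hat M+\frac{C_Rv}{\alpha\sqrt{N_*}}\Big)^+ .
$$
Our bound is $B=\min\{\sqrt U,\,U/(4c)\}$, read as $\sqrt U$ if $c=0$. Write $r_*=\min(\sqrt v\,N_*^{-1/4},\,vN_*^{-1/2}/c)$.

**Theorem 5.** *Let $N_*\ge3$. There are constants $C,C'>0$, depending only on $\alpha$ and $R$, such that:*

1. *In every model in $\mathcal M_c$, $\mathbb P(\Pi_N\le B)\ge1-\alpha$.*
2. *If every midquote equals the efficient price, then $\mathbb EB\le Cr_*$.*
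3. *For large $N_*$, any statistic $B'\ge0$ with the coverage in part 1 has $\mathbb EB'\ge C'r_*$ in a model where $X=P$ is a Brownian motion and the midquote is efficient.*

### 3.5 Microstructure noise

Tick data need not satisfy (S), but pre-averaged data do (cf. Jacod et al., 2009). Suppose the adapted tick price at time $i/n$ is $P_{i/n}+a_{i/n}+\epsilon_i$, with time zero placed $k$ ticks after the announcement. Assume, for constants $C$ and $\gamma\in(0,1]$, that:

- $\mathbb E[(P_t-P_s)^2\mid\mathcal F_s]\le C(t-s)$;
- the adjustment path $a$ has $a_1=0$, total variation at most $C$, and $|a_t-a_s|\le C|t-s|^\gamma$;
- any sum of $k$ consecutive noise terms has second moment at most $Ck$.

The noise may be serially dependent and endogenous. The last condition covers CTV's moving-average noise with bounded scale.

Let $m$ divide $n$, with $km\le n$. For $j<m$, take $X_{t_j}$ to be the average of the last $k$ tick prices up to $t_j$. Let $X_1=P_1$ be the closing price.

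**Proposition 6.** *For a constant $C'$ depending only on $C$,*
$$
\mathbb E\sum_j(\Delta_je)^2\le C'\Big(m^{-\gamma}+\frac mk+\frac{mk}n\Big).
$$
*With $k\asymp\sqrt n$ and $m\asymp n^{1/(2+2\gamma)}$, Assumption (S) holds with $\delta^2v\asymp n^{-\gamma/(2+2\gamma)}$.*

Hence $\log N_*\asymp\log N$ whenever the number of ticks grows at least as a power of $N$. A quote posted between grid dates can be assigned to the next one. By the first condition, this changes $\Pi_N$ by $O(m^{-1/2})$ in mean.

## 4 Conclusion

When the error in the market's response to an announcement is corrected smoothly, prices and quotes reveal what the best trading rule could earn. This holds even if the information behind that rule is never recorded. The sufficient condition for efficiency can then be tested directly, and we have found the optimal accuracy for doing so.

The approach has limits. The bound on roughness is an identifying restriction that prices cannot verify, so conclusions should be reported for a range of $\delta$. The inference results also require a bound on $\langle P\rangle_1$. Worst-case estimation is unavoidably slow, which makes the confidence bound of Theorem 5 the natural first tool for applications. We have not applied the procedures to data.

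## References

Andersen, T. G., T. Bollerslev, F. X. Diebold, and P. Labys (2003). Modeling and forecasting realized volatility. *Econometrica* 71, 579–625.

Andersen, T. G., Y. Li, V. Todorov, and B. Zhou (2023). Volatility measurement with pockets of extreme return persistence. *Journal of Econometrics* 237, 105048.

Blanchet, J., J. Wiesel, E. Zhang, and Z. Zhang (2024). Empirical martingale projections via the adapted Wasserstein distance. arXiv:2401.12197.

Brascamp, H. J., and E. H. Lieb (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* 22, 366–389.

Cai, T. T., and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Annals of Statistics* 39, 1012–1041.

Christensen, K., R. Oomen, and R. Renò (2022). The drift burst hypothesis. *Journal of Econometrics* 227, 461–497.

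Christensen, K., A. Timmermann, and B. Veliyev (2026). Warp speed price moves: Jumps after earnings announcements. arXiv:2601.08962.

Ferson, W. E., A. Heuson, and T. Su (2005). Weak-form and semi-strong-form stock return predictability revisited. *Management Science* 51, 1582–1592.

Föllmer, H. (1985). An entropy approach to the time reversal of diffusion processes. In *Stochastic Differential Systems*. Springer.

Fukasawa, M., and K. Matsushita (2021). Realized cumulants for martingales. *Electronic Communications in Probability* 26.

Hasbrouck, J. (1993). Assessing the quality of a security market. *Review of Financial Studies* 6, 191–212.

Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function. *Journal of the American Statistical Association* 94, 1201–1220.

Jacod, J., Y. Li, P. A. Mykland, M. Podolskij, and M. Vetter (2009). Microstructure noise in the continuous case: The pre-averaging approach. *Stochastic Processes and their Applications* 119, 2249–2276.

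Jacod, J., and P. Protter (2012). *Discretization of Processes*. Springer.

Jensen, M. C. (1978). Some anomalous evidence regarding market efficiency. *Journal of Financial Economics* 6, 95–101.

Kadan, O., and A. Manela (2026). The value of information: A puzzle. arXiv:2605.11180.

Kania, L., T. Manole, L. Wasserman, and S. Balakrishnan (2025). Testing imprecise hypotheses. arXiv:2510.20717.

Laurent, S., R. Renò, and S. Shi (2024). Realized drift. *Journal of Econometrics*, 105813.

Lepski, O., A. Nemirovski, and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields* 113, 221–253.

Lubinsky, D. S. (2007). On the Bernstein constants of polynomial approximation. *Constructive Approximation* 25, 303–366.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Annals of Probability* 2, 620–628.

Segall, A., and T. Kailath (1976). Orthogonal functionals of independent-increment processes. *IEEE Transactions on Information Theory* 22, 287–298.

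Sullivan, R., A. Timmermann, and H. White (1999). Data-snooping, technical trading rule performance, and the bootstrap. *Journal of Finance* 54, 1647–1691.

Varga, R. S., and A. J. Carpenter (1985). On the Bernstein conjecture in approximation theory. *Constructive Approximation* 1, 333–348.

White, H. (2000). A reality check for data snooping. *Econometrica* 68, 1097–1126.

## Appendix A Proof of theoretical results

The statements are invariant under rescaling of prices, so we take $v=1$ in Sections A.2 and A.3. We write $S^2=\sum_j(\Delta_jP)^2$ and $D^2=\sum_j(\Delta_je)^2$. The constant $C$ may change from line to line.

### A.1 Proof of Theorem 1

For a partition of $[t,1]$ and a process $V$, let $p_r(V)=\sum_j(\Delta_jV)^r$. Let $\sigma_k(V)$ be the $k$th elementary symmetric polynomial of the increments. As formal power series,
$$
\sum_{k\ge0}u^k\sigma_k=\exp\Big(\sum_{r\ge1}(-1)^{r-1}u^rp_r/r\Big). \tag{4}
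$$
By Burkholder's inequality, each moment of $S$ is bounded uniformly over partitions. For $r\ge2$,
$$
|p_r(P)|\le S^r,\qquad |p_r(X)-p_r(P)|\le rD(S+D)^{r-1},
$$
and the last bound tends to zero in probability by (Z). Moreover, $p_1(X)=p_1(P)-e_t$. Comparing coefficients in (4) gives
$$
\sigma_k(X)=\sum_{i=0}^k\frac{(-e_t)^{k-i}}{(k-i)!}\,\sigma_i(P)+o_p(1).
$$

For a semimartingale, $p_r$ converges in probability to the quadratic variation if $r=2$, and to the sum of the $r$th powers of the jumps if $r\ge3$ (Jacod and Protter, 2012, Theorem 3.3.1). Thus each $\sigma_i(P)$ converges in probability. It also converges in $L^2$, because all its moments are bounded. For $i\ge1$, it is a sum of products of distinct martingale increments, so both it and its limit have conditional mean zero given $\mathcal F_t$. This proves (2).

Conditioning (2) on the observed history expresses all conditional moments of $e_t$ through the law of the data. A law with an exponential moment is determined by its moments. Finally, $y_l=s_l(X_{\tau_l}-e_{\tau_l}-\kappa_l)$, so these conditional laws determine $\mathbb E\pi$. ∎

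### A.2 Proof of Theorem 2

Let $K=e^{u^2/2}$, and define $Z_l^\circ$ as $Z_l(u)$ with $P$ in place of $X$. We first claim that
$$
\mathbb E[Z_l^\circ\mid\mathcal F_{\tau_l}]=e^{\mathrm iuy_l},\qquad \mathbb E[|Z_l^\circ|^2\mid\mathcal F_{\tau_l}]\le K^2. \tag{5}
$$
For $t\ge\tau_l$, set
$$
V_t=\prod_{t_j>\tau_l}\big(1+u^2(P_{t\wedge t_j}-P_{t\wedge t_{j-1}})^2\big),\qquad A_t=\langle P\rangle_t-\langle P\rangle_{\tau_l},\qquad E_t=e^{-u^2A_t}.
$$
On $(t_{j-1},t_j]$, the compensator of $V$ has differential $u^2V_{t_{j-1}}dA_t\le u^2V_{t-}dA_t$. The process $E$ is predictable and satisfies $dE\le-u^2E\,dA$, including at jumps of $A$. Since $d(EV)=E\,dV+V_-\,dE$, the process $EV$ is a nonnegative local supermartingale.

As $V_1=|Z_l^\circ|^2$ and $A_1\le1$, the second part of (5) follows. The partial products are then square integrable, and successive conditioning gives the first part.

By (5), the daily sums $\sum_lq_l(Z_l^\circ-e^{\mathrm iuy_l})$ are martingale differences across days. By Jensen's inequality, their second moments are at most $K^2$. Hence
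$$
\mathbb E\big|\operatorname{Av}[Z^\circ]-\Phi_N(u)\big|\le K/\sqrt N. \tag{6}
$$

We next compare $Z_l$ and $Z_l^\circ$ path by path. Let $\psi(x)=\log(1+\mathrm ix)-\mathrm ix$. Because $X_1=P_1$, we have $Z_l=Z_l^\circ e^{\Theta}$ with
$$
\Theta=\sum_{t_j>\tau_l}\big[\psi(us_l\Delta_jX)-\psi(us_l\Delta_jP)\big].
$$
For real $x$, $|\psi'(x)|^2=x^2/(1+x^2)\le\log(1+x^2)$ and $|\psi''(x)|\le1$. Taylor's formula and the Cauchy–Schwarz inequality yield
$$
|\Theta|\le|u|D\sqrt{2\log|Z_l^\circ|}+u^2D^2/2 .
$$
Put $\lambda=|u|D\sqrt{2\log H}$, and note that $1\le2\log H\le2L$. There are three cases.

- If $|Z_l^\circ|\le H$ and $\lambda\le1/2$, then $|\Theta|\le5\lambda/4$. Hence $|[Z_l]_H-Z_l^\circ|\le|Z_l-Z_l^\circ|\le3\lambda|Z_l^\circ|$.
- If $|Z_l^\circ|\le H$ and $\lambda>1/2$, then $|[Z_l]_H-Z_l^\circ|\le2H\le8H\lambda^2$.
- If $|Z_l^\circ|>H$, then $|[Z_l]_H-Z_l^\circ|\le2|Z_l^\circ|^2/H$.

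Assumption (S) gives $\mathbb E\lambda^2\le2L^2/N_*$. Using (5), $\sum_lq_l\le1$, and $H=K\sqrt{N_*}$, we obtain
$$
\mathbb E\sum_lq_l\big|[Z_l]_H-Z_l^\circ\big|\le KN_*^{-1/2}\big(3\sqrt2L+16L^2+2\big).
$$
Adding (6) completes the proof. ∎

### A.3 The upper bounds

**Lemma 7.** *The infimum in (3) is attained by some $g_*$. For each $\varepsilon>0$, there is a real Schwartz function $\nu$ whose Fourier transform vanishes on $[-1,1]$, with $\int|\nu|=2$ and $\int|x|\nu(x)dx\ge2(\beta-\varepsilon)$.*

*Proof.* Let $\mathcal S_0$ be the space of real Schwartz functions whose Fourier transforms vanish near $[-1,1]$. Let $b$ be the norm of the functional $\nu\mapsto\int|x|\nu$ on $\mathcal S_0\subset L^1$. By the Paley–Wiener–Schwartz theorem, a function of polynomial growth annihilates $\mathcal S_0$ exactly when it agrees almost everywhere with an entire function of type at most one. Hence $b\le\beta$.

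By the Hahn–Banach theorem, there is a real function $z$ with $\|z\|_\infty=b$ such that $|x|-z(x)$ annihilates $\mathcal S_0$. This supplies $g_*$ and shows that $b=\beta$. The second claim follows from the definition of $b$. ∎

**Upper bound in Theorem 3.** Let $\Lambda=\sqrt L-1$ and $\chi(x)=(\sin(x/4)/(x/4))^4$. Set
$$
G(y)=\Lambda^{-1}g_*(\Lambda y)\,\chi(y/\Lambda^2). \tag{7}
$$
Since $0\le\chi\le1$ and $1-\chi(x)\le|x|$,
$$
\big||y|-G(y)\big|\le\beta/\Lambda+y^2/\Lambda^2 .
$$
The function $G$ has type at most $\Lambda+\Lambda^{-2}\le\sqrt L$, and $\|G\|_1\le C\Lambda^4$. Thus $w$ is supported on $|u|\le\Lambda+\Lambda^{-2}$, and $\|w\|_1\le C\Lambda^5$. Theorem 2 gives
$$
\mathbb E\Big|\int\hat\Phi_Nw\,du-\operatorname{Av}[G(y)]\Big|\le CL^{9/2}e^{-\sqrt L}.
$$
The linear term differs from $\operatorname{Av}[y]$ by $\operatorname{Av}[s(P_1-P_\tau)]$, whose $L^2$ norm is at most $N^{-1/2}$. The total risk is therefore at most $\beta/(2\sqrt L)+O(1/L)$. ∎

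**Parts 1 and 2 of Theorem 5.** Let $M=\operatorname{Av}[x^2]$. For a quote at time $\tau$,
$$
(X_1-Y)^2-\sum_{t_j>\tau}(\Delta_jP)^2=x^2+2sx(P_1-P_\tau)+2\sum_{t_j>\tau}(P_{t_{j-1}}-P_\tau)\Delta_jP .
$$
The last two terms have conditional mean zero given $\mathcal F_\tau$. Their conditional second moments are at most $4x^2$ and, by Doob's inequality, $16$. Replacing $\Delta_jP$ by $\Delta_jX$ on the left changes it by at most $2DS+D^2$, which has mean at most $3\delta$. Since $(\mathbb EM)^{1/2}\le\sqrt R+1/3$, it follows that
$$
\mathbb E|\hat M-M|\le C_RN_*^{-1/2}. \tag{8}
$$
Markov's inequality gives $\mathbb P(M\le U)\ge1-\alpha$. Part 1 follows because $(|x|-c)^+\le\min\{|x|,x^2/(4c)\}$. If $M=0$, then (8) gives $\mathbb EU\le2C_R/(\alpha\sqrt{N_*})$, which proves part 2. ∎

**Upper bounds in Theorem 4.** For $c=0$, reject when $\hat M>2C_R/(\alpha\sqrt{N_*})$. Here $\Pi_N=0$ implies $M=0$, and $\Pi_N\ge\rho$ implies $M\ge4\rho^2$. By (8), each error probability is at most $\alpha/2$ when $\rho^2=C_R/(\alpha\sqrt{N_*})$.

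For $c>0$, let $J=\lfloor L/(4\log L)\rfloor$ and $\omega(t)=1-\sin(t)/t$. With $T_J$ the Chebyshev polynomial, define
$$
z(x)=\frac{\omega(x/\sqrt J)}{\omega(c/\sqrt J)},\qquad g(x)=T_J(2z(x)-1).
$$
On $[0,1]$, we have $t^2/7\le\omega(t)\le t^2/6$ and $\omega'(t)\ge3t/10$. Also $\omega(t)\ge\omega(1)$ for $t\ge1$. For large $J$, these facts give the following bounds.

- If $|x|\le c$, then $z\in[0,1]$, so $|g|\le1$.
- If $c\le|x|\le\sqrt J$, then $z-1\ge(|x|-c)/c$. Since $T_J$ is convex on $[1,\infty)$ with $T_J'(1)=J^2$, we get $g\ge1+2J^2(|x|-c)/c$.
- If $|x|\ge\sqrt J$, then $z\ge2$, so $g\ge3^J$. Hence $g+2^{-J}x^2\ge2(3/2)^{J/2}|x|\ge2J^2|x|/c$.

Consequently, $\operatorname{Av}[g(x)]\le1$ when $\Pi_N=0$, and in all cases
$$
\operatorname{Av}[g(x)]\ge-1+4J^2\Pi_N/c-2^{-J}M. \tag{9}
$$

The function $2z-1$ is the Fourier transform of a signed measure on $[-J^{-1/2},J^{-1/2}]$ with total variation at most $29J/c^2$. By the Chebyshev recursion, $g(x)=\int e^{\mathrm iux}w_J(du)$, where $w_J$ is supported on $[-\sqrt J,\sqrt J]$ and has total variation at most $(87J/c^2)^J$. Set $\hat g=\operatorname{Re}\int e^{\mathrm iuc}\hat\Phi_N(u)w_J(du)$. Theorem 2 gives
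$$
\mathbb E\big|\hat g-\operatorname{Av}[g(x)]\big|\le24L^2(87J/c^2)^Je^{J/2}N_*^{-1/2}\le N_*^{-1/4+o(1)} .
$$
Reject when $\hat g>2$. By (9), both error probabilities tend to zero uniformly when $\rho=c/J^2$. ∎

### A.4 The lower bounds

We use independent days with one bid at $-c$ and one ask at $c$, both posted at time zero with size $1/2$. Then $\pi=\frac12(|P_0|-c)^+$ and $\sum_lq_ly_l^2=P_0^2+c^2$.

For a probability measure $\mu$, let $\mathbb P_\mu$ be the model
$$
X_t=\theta t+W_t,\qquad\theta\sim\mu,
$$
where $W$ is an independent Brownian motion and traders know $\theta$. Here $P_t=\theta+W_t$, $\langle P\rangle_1=1$, and $D^2=\theta^2/m$. Let $\varphi$ be the standard normal density. The law of $X$ has density $(\mu*\varphi)(X_1)/\varphi(X_1)$ with respect to Wiener measure.

Given $\mu_0$ and $\mu_1$ with finite variance, put
$$
f_i=\mu_i*\varphi,\qquad r=f_0/f_1,\qquad \mathcal K=\int(f_0-f_1)^2/f_1 .
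$$
The next lemma makes the two price laws identical at a cost in roughness of order $\mathcal K$. It uses the drift of Föllmer (1985).

**Lemma 8.** *Suppose $(\log r)'$ is bounded, and define $d\tilde{\mathbb P}=r(X_1)\,d\mathbb P_{\mu_1}$. Under $\tilde{\mathbb P}$:*

1. *$X$ has the same law as under $\mathbb P_{\mu_0}$.*
2. *$P_0=\theta+b_0$, where $b_0=\tilde{\mathbb E}[(\log r)'(X_1)\mid\theta]$ and $\tilde{\mathbb E}b_0^2\le2\mathcal K$.*
3. *$\tilde{\mathbb E}D^2\le2\tilde{\mathbb E}\theta^2/m+12\mathcal K$.*
4. *$\langle P\rangle_1\le(\sup r/\inf r)^2$. If $(\log r)''\le1/4$, then $\langle P\rangle_1\le16/9$.*

*Proof.* Part 1 follows from the formula for the density of $X$.

Let $\Xi_t=\theta+W_t$ and $\Gamma(t,x)=\int r(x+\sqrt{1-t}\,z)\varphi(z)dz$. Then
$$
b_t=\partial_x\log\Gamma(t,\Xi_t)=\tilde{\mathbb E}[(\log r)'(X_1)\mid\mathcal F_t]
$$
is a bounded $\tilde{\mathbb P}$-martingale. Gaussian integration by parts gives $P_t=\Xi_t+(1-t)b_t$. By Girsanov's theorem, $\Xi$ has drift $b$ under $\tilde{\mathbb P}$, and
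$$
\tfrac12\int_0^1\tilde{\mathbb E}b_t^2\,dt=\int f_0\log r-\tilde{\mathbb E}\log\Gamma(0,\theta)\le\mathcal K .
$$
The inequality holds because the first term is a relative entropy, bounded by $\mathcal K$, and the subtracted term is also a relative entropy, hence nonnegative. Since $\tilde{\mathbb E}b_t^2$ is increasing in $t$, part 2 follows.

Next, $e_t=-(1-t)(\theta+b_t)$. The $j$th increment of $(1-t)b_t$ is $(1-t_j)\Delta_jb-b_{t_{j-1}}/m$. By orthogonality and summation by parts, the expected sum of the squared increments is at most
$$
\Big(\frac2m+\frac1{m^2}\Big)\sum_{j<m}\tilde{\mathbb E}b_{t_j}^2\le3\int_0^1\tilde{\mathbb E}b_t^2\,dt\le6\mathcal K .
$$
This proves part 3.

Finally, $P_t$ is the mean of the density proportional to $r(z)\exp(-(z-\Xi_t)^2/(2(1-t)))$. Differentiating in $\Xi_t$ shows that the volatility of $P$ equals the variance of this density divided by $1-t$. That ratio is at most $\sup r/\inf r$. By the inequality of Brascamp and Lieb (1976), a density $e^{-V}$ with $V''\ge a>0$ has variance at most $1/a$. The ratio is therefore at most $4/3$ when $(\log r)''\le1/4$. ∎

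Set $\mathbb Q_0=\mathbb P_{\mu_0}$. Set $\mathbb Q_1=\mathbb P_{\mu_1}$ if $N\le\delta^{-2}$, and $\mathbb Q_1=\tilde{\mathbb P}$ otherwise. By Pinsker's inequality in the first case and Lemma 8 in the second, the total variation distance between the laws of $N$ days of data satisfies
$$
\mathrm{TV}\le\sqrt{N_*\mathcal K}. \tag{10}
$$
Suppose that $v\ge1$, $c\le1/2$, $N_*\mathcal K\le1/24$, and $\mathbb E\theta^2\le1/4$ in both models. Because $m\ge\delta^{-2}$, Lemma 8 shows that both models then satisfy (S) and the moment condition in (V). These conditions hold for large $N_*$ in each construction below, so we only comment on $\langle P\rangle_1$. In each case, $\Pi_N-\mathbb E\pi$ has $L^2$ norm $O(N^{-1/2})$.

**Lower bound in Theorem 3.** Take $c=0$, fix $\varepsilon\in(0,1/10)$, and let $\nu$ be as in Lemma 7. Since $\int\nu=0$, its positive and negative parts are probability densities. Put $\Lambda=\sqrt L+1$, $\nu_\Lambda(x)=\Lambda\nu(\Lambda x)$, and $p(x)=\frac32(1+|x|)^{-4}$. The density $p$ has second moment one. Choose
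$$
\mu_1=(1-\varepsilon)\nu_\Lambda^++\varepsilon p,\qquad\mu_0=(1-\varepsilon)\nu_\Lambda^-+\varepsilon p .
$$
Both have second moment $\varepsilon+O(\Lambda^{-2})$.

The Fourier transform of $f_1-f_0$ is $(1-\varepsilon)\hat\nu(u/\Lambda)e^{-u^2/2}$, which vanishes on $[-\Lambda,\Lambda]$. This function and its fourth derivative have $L^1$ norms at most $C_\varepsilon\Lambda^3e^{-\Lambda^2/2}$. Therefore
$$
|f_1(x)-f_0(x)|\le C_\varepsilon\Lambda^3e^{-\Lambda^2/2}(1+|x|)^{-4}.
$$
Both $f_i$ are bounded below by a multiple of $\varepsilon(1+|x|)^{-4}$. Hence
$$
\eta:=\sup|r-1|=o(N_*^{-1/2}),\qquad\mathcal K\le\eta^2 .
$$
For each $\Lambda$, we also have $f_i'=O((1+|x|)^{-4})$, so $(\log r)'$ is bounded. By Lemma 8, both models lie in $\mathcal M$ with $v=((1+\eta)/(1-\eta))^2$, which tends to one.

Tilting changes $\mathbb E|P_0|$ by $O(\eta)$. The expected profits under $\mathbb Q_1$ and $\mathbb Q_0$ thus differ by at least
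$$
\Delta=(1-\varepsilon)(\beta-\varepsilon)/\Lambda-O(\eta).
$$
For any estimator, the two risks sum to at least $\Delta(1-\mathrm{TV})-O(N^{-1/2})$. By (10), $\mathrm{TV}\to0$. Rescaling prices and then letting $\varepsilon\downarrow0$ gives the constant $\beta/2$. ∎

For the remaining bounds we rescale so that $v=2$, and hence $c^2\le2/9$. We choose $\mu_0$ on $[-c,c]$ and $\mu_1$ on $[-1,1]$, so $\Pi_N=0$ under $\mathbb Q_0$. Since $(\log f_i)'(x)=-x+\mathbb E_{\mu_i}[\theta\mid X_1=x]$, the derivative $(\log r)'$ is bounded, and
$$
(\log r)''(x)\le\operatorname{Var}_{\mu_0}(\theta\mid X_1=x)\le1/4 .
$$
Lemma 8 then gives $\langle P\rangle_1\le v$.

**Lower bound in Theorem 4 for $c>0$.** Let $J=\lceil2L/\log L\rceil$, $z_k=c\cos(k\pi/J)$ for $0\le k\le J$, and $z_*=c\cosh(1/J)$. Lagrange interpolation gives weights $\lambda_k$, with signs $(-1)^k$, such that $g(z_*)=\sum_k\lambda_kg(z_k)$ for every polynomial $g$ of degree at most $J$. Taking $g=1$ and $g=T_J(\cdot/c)$ gives $\sum_k\lambda_k=1$ and $\sum_k|\lambda_k|=\cosh1$.

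Put $m_0=(1+\cosh1)/2$. Let $\mu_0$ have mass $\lambda_k^+/m_0$ at $z_k$. Let $\mu_1$ have mass $\lambda_k^-/m_0$ at $z_k$ and mass $1/m_0$ at $z_*$. Symmetrize both measures about zero. Their first $J$ moments agree, and $f_1\ge e^{-1/2}\varphi$. The Hermite expansion of the Gaussian density gives
$$
\mathcal K\le e^{1/2}\sum_{k>J}\frac1{k!}\Big(\int\theta^kd(\mu_1-\mu_0)\Big)^2\le4e^{1/2}\sum_{k>J}\frac1{k!}=o(1/N_*).
$$

Under $\mathbb P_{\mu_1}$, the expected profit is $(z_*-c)/(2m_0)\ge c/(5.1J^2)$. Tilting changes it by $O(\sqrt{\mathcal K})$, by Pinsker's inequality and part 2 of Lemma 8. Thus $\Pi_N\ge c/(6J^2)$ with $\mathbb Q_1$-probability tending to one. By (10), the two error probabilities of any test sum to at least $1-o(1)$ at this separation. ∎

**Part 3 of Theorem 5, and the lower bound in Theorem 4 for $c=0$.** Fix a small $\varepsilon>0$ and put
$$
a=\max(2c,N_*^{-1/4})\le1,\qquad p=\frac{\varepsilon}{a^2\sqrt{N_*}}\le\varepsilon .
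$$
Let $\mu_0$ be the point mass at zero, so that $X=P$ is a Brownian motion under $\mathbb Q_0$. Let $\mu_1$ have mass $p/2$ at each of $\pm a$ and the rest at zero. Then $r\le2$ and
$$
\mathcal K\le2p^2(\cosh a^2-1)\le2\varepsilon^2/N_* .
$$

Jensen's inequality gives $\Gamma(0,\pm a)\ge(1+p(\cosh a^2-1))^{-1}\ge1/2$. Moreover, $|(\log r)'(x)|\le2pa\,e^{|x|}$. On the event $\{|\theta|=a\}$, it follows that $|b_0|\le Cpa\le a/4$ for small $\varepsilon$. For either definition of $\mathbb Q_1$, we therefore have $\pi\ge a/8$ with probability at least $p/2$.

Since $Np\ge\varepsilon\sqrt{N_*}\to\infty$, it follows that $\Pi_N\ge\rho:=ap/32$ with $\mathbb Q_1$-probability tending to one. Here $\rho$ is at least a constant multiple of $\varepsilon r_*$, and (10) gives $\mathrm{TV}\le2\varepsilon$.

At separation $\rho$, the error probabilities of any test sum to at least $1-2\varepsilon-o(1)$. Any $B'$ with the stated coverage satisfies
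$$
\mathbb Q_0(B'\ge\rho)\ge1-\alpha-2\varepsilon-o(1).
$$
Taking $\varepsilon<(1-\alpha)/4$ proves both claims. ∎

### A.5 Proof of Proposition 6

Let bars denote averages over the last $k$ ticks. For $j<m$, write
$$
e_{t_j}=\bar a_j+\zeta_j,\qquad\zeta_j=\bar\epsilon_j+\bar P_j-P_{t_j},
$$
and set $\bar a_m=\zeta_m=0$. The assumptions give $\mathbb E\zeta_j^2\le2C(1/k+k/n)$. Hence
$$
\mathbb E\sum_j(\Delta_j\zeta)^2\le8Cm(1/k+k/n).
$$
The sequence $(\bar a_j)$ is the average of $k$ samplings of $a$, each along a partition with mesh at most $2/m$. Along each partition, the sum of squared increments is at most the total variation times the largest increment, which is at most $C^2(2/m)^\gamma$. By Jensen's inequality, the same bound holds for the average. Combining the two bounds proves the result. ∎
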